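\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\Wa}{\mathcal{W}}
\newcommand{\Va}{\mathcal{V}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{The Critical Ensemble Size of Ensemble Kalman Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many members an ensemble filter with stochastic forecasts needs in order to track an unstable signal. For linear signals the answer is an explicit number $N_\star$, computed from a Gramian of the unstable modes, up to an additive constant that depends neither on the model nor on the dimension. Consider ensembles of $N+1$ members. If $N<N_\star-5$, every filter whose updated members lie in the affine hull of its forecast ensemble diverges exponentially fast with probability one, whatever the observations and the inflation factors. If $N>N_\star+3$, the Ensemble Kalman filter with suitably weighted data has a time-uniform mean-square error bound. The number $N_\star$ can be orders of magnitude smaller than the number of unstable modes. For short assimilation cycles it is equivalent to twice the entropy produced per cycle. We extend both bounds to ergodic time-varying signals, and the lower bound to nonlinear chaotic signals with small noise. The main tool is a dimension-free inverse moment inequality for non-central Wishart matrices with arbitrary scale and non-centrality parameters.
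\end{abstract}

\section{Introduction}

\subsection{Ensemble Kalman filters}

The Ensemble Kalman filter (EnKF)~\cite{evensen,burgers} replaces the covariance matrix of the Kalman filter by the sample covariance of $N+1$ interacting particles. Each particle costs one run of the forecast model. In geophysical applications $N$ is therefore of order $10^2$, while the dimension $d$ of the signal may reach $10^9$. A basic question is how small $N$ can be before the filter loses the signal.

Time-uniform estimates were obtained for continuous-time filters in~\cite{dt,bd}, and for scalar discrete-time filters in~\cite{dh}. Del Moral, Nasri and R\'emillard~\cite{dnr} treat the multivariate discrete-time filter by describing its sample covariance as a Riccati flow perturbed by non-central Wishart matrices. Their state estimates assume $N\geq d$ and a contractive signal. For long-time accuracy under various forms of covariance inflation we refer to~\cite{kls,mt,sw}.

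For small ensembles the accepted rule is that $N$ should be at least the number of unstable directions. The rule is supported by experiments~\cite{ng,tm} and by the collapse of Kalman covariances onto the unstable subspace~\cite{bocquet}. Sufficient conditions of this kind are proved in~\cite{gh} for hyperbolic systems, and in~\cite{csw} for linear systems. These works concern deterministic signal models. With model noise, reduced-rank filters are found to need additional directions~\cite{gcb}. However, when the members themselves receive random perturbations, as in~\cite{dnr} and under additive inflation, the ensemble explores new directions at each step. Counting dimensions then gives no lower bound on $N$. We know of no earlier result that identifies the required size in this setting.

In this article we identify it to within five members. An unstable eigenvalue $z$ does not cost a whole member. It costs at most the fraction $1-|z|^{-2}$, with equality for normal dynamics and isotropic noise. The lower bound, which is the main result, holds for all filters that update within the affine hull of the ensemble, even if they know the true trajectory. The matching upper bound is attained by the EnKF.

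The result resembles the data-rate theorems of networked control~\cite{ne}, with ensemble members in place of bits. The closest precedent we know is due to Arya, Chiu and Ranade~\cite{acr}. They find the mean-square stabilizability threshold of a symmetric system actuated along one uniformly random direction per step, and it also involves the numbers $|z|^{-2}$. An ensemble supplies many directions, and the filter can carry them from one step to the next. Our main task is to show that this memory does not lower the threshold. The trace functional in our estimates is known in data assimilation as the degrees of freedom for signal, and Hotta and Ota~\cite{ho} observed that for an EnKF it cannot exceed $N$. The same functional describes expected Gaussian projections in randomized linear algebra~\cite{dllm,dr}, from which we borrow a leave-one-out step.

The main results are stated in Sections~\ref{sec-main} and~\ref{sec-tv}. Four technical proofs are placed in the appendix.

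\subsection{Some basic notation}

We write $A'$ for the transpose of $A$, and $\Vert\cdot\Vert$, $\Vert\cdot\Vert_F$ for the spectral and Frobenius norms. Symmetric matrices are compared in the L\"owner order, and $\sigma_1(C)\leq\sigma_2(C)\leq\dots$ are the eigenvalues of $C$. We set $\Vert x\Vert_M^2=x'Mx$. The column space of a matrix $y$ is $\spn y$. The letter $c$ denotes finite constants that do not depend on time.

For $C>0$ and $Q\geq0$ we set
$$
\Da(Q\,|\,C):=\tr\left(Q(C+Q)^{-1}\right),\qquad
\Da(Q):=\Da(Q\,|\,I)=\sum_j\frac{\sigma_j(Q)}{1+\sigma_j(Q)}.
$$
This quantity increases with $Q$, decreases with $C$, and is unchanged when $(Q,C)$ is replaced by $(LQL',LCL')$ with $L$ invertible.

The distance from $x$ to an affine subspace $\Ha$ in the norm $\Vert\cdot\Vert_{C^{-1}}$ is denoted by $\delta_C(x,\Ha)$, and $\delta:=\delta_I$. For a linear subspace $U$ and $x\notin U$ we have
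\begin{equation}\label{dual}
\delta_C(x,U)^{-2}=\min\left\{\phi'C\phi~:~\phi\perp U,\ \phi'x=1\right\}.
\end{equation}
Finally, let $z$ be a centered Gaussian vector in $\RR^k$, $k\geq3$, with covariance at least $\theta I$. Then
\begin{equation}\label{anderson}
\EE\left(\Vert x+z\Vert^{-2}\right)\leq1/\theta\qquad\text{for all }x\in\RR^k.
\end{equation}
To see this, split off an independent $\Na(0,\theta I)$ summand of $z$ and recall that centered balls have the largest Gaussian measure among their translates~\cite{anderson}.

\section{Description of the models}

\subsection{The filtering problem}

The signal $X_n\in\RR^d$ and the observations $Y_n$ are given by
\begin{equation}\label{model}
X_{n+1}=AX_n+W_{n+1},\qquad Y_n=BX_n+V_n.
\end{equation}
Here $X_0$ is Gaussian with covariance $P_0>0$, $W_n\sim\Na(0,R)$ with $R\geq0$, and $V_n\sim\Na(0,R_0)$ with $R_0>0$. All these variables are independent.

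\subsection{Ensemble filters}

Fix $N\geq1$ and $Q>0$, and let $\Wa^i_n$, $1\leq i\leq N+1$, $n\geq1$, be independent $\Na(0,Q)$ vectors. The choice $Q=R$ samples the model noise, and $Q\geq R$ corresponds to additive inflation. We denote by $\xi_n=(\xi^i_n)_i$ and $\widehat\xi_n=(\widehat\xi^{\,i}_n)_i$ the forecast and updated ensembles, and by $m_n$ and $\widehat m_n$ their sample means. The affine hull of the forecast members is $\Ha_n$.

\begin{defi}\label{def-filter}
An ensemble filter is a process $(\xi_n,\widehat\xi_n)_{n\geq0}$ with the following properties.
\begin{enumerate}
\item[(E1)] $\xi^i_{n+1}=A\widehat\xi^{\,i}_n+\Wa^i_{n+1}$ for all $i$ and $n$.
\item[(E2)] $\widehat\xi^{\,i}_n\in\Ha_n$ for all $i$ and $n$.
\item[(E3)] The signal, $\xi_0$ and $(\Wa_k)_{k\geq1}$ are independent. For each $n$, the family $(\Wa_k)_{k>n}$ is independent of the collection formed by the whole signal path, $\xi_0$, and $(\Wa_k,\widehat\xi_k)_{k\leq n}$.
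\end{enumerate}
\end{defi}

The update is otherwise arbitrary. The class contains the perturbed-observation and square-root filters, with fixed or adaptive multiplicative inflation. It also contains the linear ensemble transform filters of~\cite{rc}, including resampling particle filters. Localization and hybrid covariances violate (E2).

\subsubsection*{The Ensemble Kalman filter}

Let $p_n=N^{-1}\sum_i(\xi^i_n-m_n)(\xi^i_n-m_n)'$. Consider data $Z_n=X_n+\eta_n$ with $\sup_n\EE\Vert\eta_n\Vert^2<\infty$. The EnKF with weights $S_n>0$ is defined by (E1) and
\begin{equation}\label{enkf}
\widehat\xi^{\,i}_n=\xi^i_n+p_n(p_n+S_n^{-1})^{-1}\left(Z_n-\xi^i_n-\Va^i_n\right),
\end{equation}
with independent $\Va^i_n\sim\Na(0,S_n^{-1})$. We assume that $(X,Z)$, $\xi_0$, $\Wa$ and $\Va$ are independent and that $\xi_0$ is square integrable. This is an ensemble filter, because the increments lie in $\spn p_n$.

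When $B$ is injective, the filter studied in~\cite{dnr} is the case
\begin{equation}\label{standard}
Q=R,\qquad S_n=S=B'R_0^{-1}B,\qquad Z_n=S^{-1}B'R_0^{-1}Y_n.
\end{equation}
Indeed $pB'(BpB'+R_0)^{-1}=p(p+S^{-1})^{-1}S^{-1}B'R_0^{-1}$. We call it the \emph{standard EnKF}.

\subsubsection*{Means and anomalies}

Fix an $(N+1)\times N$ matrix $\mathbb O$ whose columns are orthonormal and orthogonal to $(1,\dots,1)'$. Viewing ensembles as $d\times(N+1)$ matrices, we set
$$
\zeta_n=\xi_n\mathbb O,\qquad\widehat\zeta_n=\widehat\xi_n\mathbb O,\qquad\WW_n=\Wa_n\mathbb O,\qquad\VV_n=\Va_n\mathbb O.
$$
Then $p_n=\zeta_n\zeta_n'/N$ and $\Ha_n=m_n+\spn\zeta_n$. The matrix $\WW_n$ has $N$ independent $\Na(0,Q)$ columns and is independent of the sample mean $\overline\Wa_n$. The analogous statement holds for $\VV_n$ and $\overline\Va_n$. Condition (E1) becomes
\begin{equation}\label{helmert}
m_{n+1}=A\widehat m_n+\overline\Wa_{n+1},\qquad\zeta_{n+1}=A\widehat\zeta_n+\WW_{n+1}.
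\end{equation}

\subsection{The critical ensemble size}\label{sec-main}

For $r>0$, let $E_r\subset\RR^d$ be the spectral subspace of $A'$ associated with the eigenvalues of modulus greater than $r$. Let $\pi_r$ be a matrix whose rows form an orthonormal basis of $E_r$. Set $A_r=\pi_rA\pi_r'$ and $Q_r=\pi_rQ\pi_r'$, so that $\pi_rA=A_r\pi_r$. We define
\begin{equation}\label{def-Nstar}
N_\star(r):=\tr\left(Q_r\,G_r^{-1}\right)\quad\text{with}\quad
G_r:=\sum_{k\geq0}r^{2k}A_r^{-k}\,Q_r\,(A_r^{-k})',
\end{equation}
and $N_\star(r):=0$ if $E_r=\{0\}$. The \emph{critical size} is $N_\star:=N_\star(1)$. It does not depend on the coordinates, on the amplitude of $Q$, or on the sensor $(B,R_0)$.

\begin{theo}\label{th-div}
If $N+5\leq N_\star(r)$, there is a constant $c$ such that every ensemble filter satisfies
$$
\EE\left(\delta(X_n,\Ha_n)^{-2}\right)\leq c\,r^{-2n}\quad(n\geq1),
\qquad
\liminf_{n\to\infty}\frac1n\log\Vert\widehat m_n-X_n\Vert\geq\log r\quad\text{a.s.}
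$$
In particular, if $N<N_\star-5$, every ensemble filter diverges exponentially fast with probability one.
\end{theo}

The proof is given in Section~\ref{sec-div}. The next theorem is a stability criterion for the EnKF that allows $N<d$ and unstable signals.

\begin{theo}\label{th-stab}
Let $S>0$ and $a:=\Vert S^{1/2}AS^{-1/2}\Vert$. Assume that for some $\gamma>0$ and $0<\rho<1$,
\begin{equation}\label{criterion}
AS^{-1}A'\leq\rho^2\left(S^{-1}+\gamma Q\right)
\quad\text{and}\quad
\Da(\gamma Q\,|\,S^{-1})+\gamma N(1+a^2)\leq N-3.
\end{equation}
Then, for the EnKF with weight $S$, the errors $e_n:=\EE(\Vert\widehat m_n-X_n\Vert_S^2)^{1/2}$ satisfy $e_n\leq\rho^ne_0+\varsigma/(1-\rho)$ for all $n$, where
$$
\varsigma:=1+a\sqrt N+\tr\left(SR+SQ/(N+1)\right)^{1/2}+\sup_n\EE\left(\Vert\eta_n\Vert_S^2\right)^{1/2}.
$$
\end{theo}

With $\gamma=0$, the first inequality in (\ref{criterion}) would be the contraction hypothesis of~\cite{dnr}. The criterion is strong enough to match Theorem~\ref{th-div}.

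\begin{theo}\label{th-sharp}
If $N>N_\star+3$, there is a matrix $C>0$ such that (\ref{criterion}) holds with $S^{-1}=\epsilon C$ for all small $\epsilon>0$. Consequently $\sup_n\EE\Vert\widehat m_n-X_n\Vert^2<\infty$ in each of the following cases.
\begin{enumerate}
\item[(i)] The standard EnKF, when $R=Q$ and the sensor is $B=I$, $R_0=\epsilon C$.
\item[(ii)] The EnKF with weight $(\epsilon C)^{-1}$, for any injective $B$, with $Z_n$ as in (\ref{standard}).
\item[(iii)] The EnKF with weight $(\epsilon C)^{-1}$, for any detectable pair $(A,B)$, with $Z_n$ the output of a stable linear observer.
\end{enumerate}
\end{theo}

Theorems~\ref{th-stab} and~\ref{th-sharp} are proved in Section~\ref{sec-stab}. Thus, for every detectable model, the least $N$ for which some ensemble filter has bounded mean-square error lies in $[N_\star-5,N_\star+4]$. Case (iii) is included to establish this fact, and is not meant as a practical scheme.

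The critical size is controlled by the eigenvalues $z_i$ of $A$.

\begin{prop}\label{prop-size}
Let $h:=\sum_i\log^+|z_i|$ and $\ell:=\log\Vert Q^{-1/2}AQ^{1/2}\Vert$. If $h>0$, then
$$
\frac{2h}{1+2\ell}\;\leq\;N_\star\;\leq\;\sum_{|z_i|>1}\left(1-|z_i|^{-2}\right)\;\leq\;\min\left(2h,\dim E_1\right).
$$
The middle inequality is an equality when $Q^{-1/2}AQ^{1/2}$ is normal.
\end{prop}

The proof is given in Section~\ref{sec-gram}. The number $h$ is the entropy produced in one cycle. For short cycles $\ell$ is small and $N_\star\approx2h$, so that each member absorbs half a nat of entropy per cycle.

\subsubsection*{Two examples}

Let $A=aU$ with $U$ orthogonal and $a>1$, and let $B=I$, $R=qI$, $R_0=q_0I$. Take $\gamma$ slightly above $(a^2-1)q_0/q$ in (\ref{criterion}). The standard EnKF, with no tuning,
\begin{equation}\label{example}
\begin{array}{ll}
\text{diverges if}&N+5<d\,(1-a^{-2}),\\[2pt]
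\text{is stable if}&N-3>d\,(1-a^{-2})+N(a^4-1)\,q_0/q.
\end{array}
\end{equation}
For $d=10^4$, $a^2=1.01$ and $q=q_0$, there are $10^4$ unstable directions. The filter diverges for $N\leq94$ and is stable for $N\geq105$.

Next, let $A$ and $Q$ be translation invariant on a periodic lattice, and let $\widehat a$ be the Fourier symbol of $A$. Then $N_\star=\sum_k(1-|\widehat a(k)|^{-2})_+$, whatever $Q$ is. For a fixed continuous symbol with an unstable band, this is proportional to the volume. No tuning of $Q$ among such matrices and no multiplicative inflation can stabilize a smaller ensemble. One has to leave Definition~\ref{def-filter}, as localization does.

\subsubsection*{Scope}

These results concern the tracking of the signal, not the distance to the Kalman filter. For a prescribed sensor, the untuned standard EnKF may need more than $N_\star$ members. In that case Theorems~\ref{th-div} and~\ref{th-stab} bound its threshold but do not determine it. Perturbations whose covariance changes shape over time are not covered.

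\subsection{Time-varying and chaotic signals}\label{sec-tv}

We now replace $A$ in (\ref{model}) and (E1) by a stationary ergodic sequence $(A_n)_{n\geq0}$ with $\Vert A_n\Vert\vee\Vert A_n^{-1}\Vert\leq c$. The sequence is independent of $X_0$, $\xi_0$ and the noises, and the definitions above are understood conditionally on it. Let $\lambda_1\geq\dots\geq\lambda_d$ be its Lyapunov exponents, and set
$$
h:=\sum_i(\lambda_i)_+,\qquad\ell:=\EE\log\Vert Q^{-1/2}A_0Q^{1/2}\Vert.
$$
In Section~\ref{sec-flow} we define a nonincreasing function $\Lambda:(0,d)\to\RR$ as the growth exponent of a backward Riccati flow.

\begin{theo}\label{th-erg}
The following assertions hold.
\begin{enumerate}
\item[(i)] If $N+5<d$, every ensemble filter satisfies, almost surely,
$$\liminf_{n\to\infty}n^{-1}\log\Vert\widehat m_n-X_n\Vert\geq\Lambda(N+5).$$
\item[(ii)] Assume that $(A_n)$ is mixing, $B$ is injective, and $\Lambda(\nu)<0$ for some $\nu<N-3$. Then there are weights $S_n$, depending only on $(A_k)_k$, for which the EnKF errors $(\widehat m_n-X_n)_{n\geq0}$ are tight.
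\item[(iii)] If $h>0$ and $N+5<2h/(1+2\ell)$, then $N+5<d$ and $\Lambda(N+5)>0$. If $N-3>2h$, then $\Lambda(\nu)<0$ for some $\nu<N-3$.
\end{enumerate}
\end{theo}

The three parts are proved in Sections~\ref{sec-div}, \ref{sec-stab} and~\ref{sec-flow} respectively.

The lower bound passes to nonlinear signals. Let $f$ be a $C^1$ map of $\RR^d$ with an ergodic invariant probability measure, on whose compact support $Df$ is invertible. Draw $x_0$ from this measure, independently of $X_0$, $\xi_0$ and the noises. Set $x_n=f^n(x_0)$ and $A_n=Df(x_n)$. For $\epsilon>0$ consider
$$
\begin{array}{ll}
X^\epsilon_0=x_0+\epsilon X_0,&\quad X^\epsilon_{n+1}=f(X^\epsilon_n)+\epsilon W_{n+1},\\[3pt]
\xi^{\epsilon,i}_0=x_0+\epsilon\xi^i_0,&\quad\xi^{\epsilon,i}_{n+1}=f(\widehat\xi^{\,\epsilon,i}_n)+\epsilon\Wa^i_{n+1}.
\end{array}
$$
We assume that the points $\xi_0^i$ are affinely independent. The updates are arbitrary, subject to (E2) and to (E3) conditionally on $x_0$.

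\begin{cor}\label{cor-chaos}
If $h>0$ and $N+5<2h/(1+2\ell)$, no such filter is accurate at the noise level. That is, for every $\epsilon_0>0$, the family
$$
\epsilon^{-1}\max_i\Vert\widehat\xi^{\,\epsilon,i}_n-X^\epsilon_n\Vert,\qquad n\geq0,\quad0<\epsilon\leq\epsilon_0,
$$
is not tight.
\end{cor}

The proof is in the appendix. For an SRB measure of a smooth diffeomorphism, $h$ is the Kolmogorov--Sinai entropy. In the opposite direction, Proposition~\ref{prop-step} shows that the stability condition in (\ref{example}) remains sufficient when $A$ is replaced by any $a$-Lipschitz map.

\section{Riccati difference equations}

This section contains the deterministic part of the argument. The relevant equation is $ACA'=C+\gamma Q$, solved backward in time. In terms of $C^{-1}$ it is the Riccati equation of minimum-energy control. Section~\ref{sec-gram} treats constant coefficients, and Section~\ref{sec-flow} treats ergodic ones.

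\subsection{Gramians of the unstable modes}\label{sec-gram}

Set $C_r:=G_r-Q_r>0$. By (\ref{def-Nstar}),
\begin{equation}\label{stein}
A_rC_rA_r'=r^2(C_r+Q_r)\quad\text{and}\quad N_\star(r)=\Da(Q_r\,|\,C_r).
\end{equation}
The function $N_\star(\cdot)$ is right-continuous at $1$, since $E_r=E_1$ for $r$ slightly above $1$. The next lemma, proved in the appendix, takes care of the neutral and stable modes.

\begin{lem}\label{lem-metric}
For every $\nu>N_\star$ there exist $C>0$ and $0<\rho<1$ such that $ACA'\leq\rho^2(C+Q)$ and $\Da(Q\,|\,C)<\nu$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop-size}]
Let $L=G_1^{-1/2}A_1^{-1}G_1^{1/2}$. Since $G_1=Q_1+A_1^{-1}G_1(A_1^{-1})'$, we have $G_1^{-1/2}Q_1G_1^{-1/2}=I-LL'$. Hence $N_\star=\dim E_1-\Vert L\Vert_F^2$. The eigenvalues of $L$ are the numbers $1/z_i$ with $|z_i|>1$. Schur's inequality $\Vert L\Vert_F^2\geq\sum_{|z_i|>1}|z_i|^{-2}$ gives the middle bound, and $1-x^{-2}\leq\min(1,2\log x)$ gives the last one. In the normal case, choose coordinates with $Q=I$. Then $A_1$ is normal and $G_1^{-1}=I-(A_1'A_1)^{-1}$, which gives equality.

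Write the eigenvalues of $LL'$ as $e^{-s_j}$, with $s_j>0$. Then $\sum_js_j=2h$ and $\sum_j(1-e^{-s_j})=N_\star$. From $A_1Q_1A_1'\leq e^{2\ell}Q_1$ we get $G_1\geq Q_1/(1-e^{-2\ell})$, and therefore $s_j\leq2\ell$. The first bound now follows from
\begin{equation}\label{elem}
1-e^{-s}\leq s\leq(1+s)(1-e^{-s})\qquad(s\geq0).\qedhere
\end{equation}
\end{proof}

\subsection{A backward Riccati flow}\label{sec-flow}

In the setting of Section~\ref{sec-tv} we use coordinates in which $Q=I$. Fix $\nu\in(0,d)$. For $C>0$, let $\gamma(C)>0$ be the solution of $\Da(\gamma I\,|\,C)=\nu$. The map $\Theta(C):=C+\gamma(C)I$ is nondecreasing in $C$ and in $\nu$, and $\Theta(tC)=t\Theta(C)$ for $t>0$. For $k<n$ define
\begin{equation}\label{flow}
C_{n,n}:=I,\qquad C_{k,n}:=A_k^{-1}\,\Theta(C_{k+1,n})\,(A_k^{-1})',
\end{equation}
and put $\gamma_{k,n}:=\gamma(C_{k,n})$ and $\beta_{k,n}:=\Vert C_{k,n}^{-1}\Vert$ for $k\leq n$.

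Since $C_{k,n}\geq I/\beta_{k,n}$, monotonicity and homogeneity give $\beta_{j,n}\leq\beta_{j,k}\beta_{k,n}$ for $j\leq k\leq n$. Since $\Theta(I)=(1-\nu/d)^{-1}I$, they also give $c^{-(n-k)}I\leq C_{k,n}\leq c^{n-k}I$. By Kingman's subadditive ergodic theorem~\cite{arnold}, the limit
\begin{equation}\label{def-Lambda}
\Lambda(\nu):=\lim_{n\to\infty}\frac1{2n}\log\beta_{0,n}\;\leq\;\ell+\frac12\log\left(1-\frac\nu d\right)
\end{equation}
exists almost surely and in $L^1$, and is a finite constant. We also note that (\ref{flow}) implies
\begin{equation}\label{beta}
\beta_{k,n}^{-1}+\gamma_{k,n}\leq\Vert A_{k-1}\Vert^2\,\beta_{k-1,n}^{-1}\qquad(1\leq k\leq n).
\end{equation}
The next proposition is proved in the appendix.

\begin{prop}\label{prop-entropy}
For every $\nu\in(0,d)$,
$$
\nu\;\leq\;2\sum_i\left(\lambda_i-\Lambda(\nu)\right)_+\;\leq\;\nu\left(1+2\ell-2\Lambda(\nu)\right).
$$
\end{prop}

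\begin{proof}[Proof of Theorem~\ref{th-erg}(iii)]
Let $\nu=N+5<2h/(1+2\ell)$, and let $k$ be the number of positive exponents. Since $\lambda_1\leq\ell$, we have $d\geq k\geq h/\ell>\nu$. If $\Lambda(\nu)\leq0$, the proposition gives $2h+2k|\Lambda(\nu)|\leq\nu(1+2\ell)+2\nu|\Lambda(\nu)|$, which is impossible.

Now let $N-3>2h$. If $2h<d$, the proposition shows that $\Lambda(\nu)<0$ for $2h<\nu<\min(d,N-3)$. Otherwise $N-3>d$, and we take $\nu$ close to $d$ in (\ref{def-Lambda}).
\end{proof}

\section{Non central Wishart matrices}

This section provides the one-step estimates behind both halves of the result. Throughout, $y$ is a $d\times N$ matrix, $\WW$ has $N$ independent $\Na(0,Q)$ columns, and $\XX:=y+\WW$. Thus $\XX\XX'$ is a non-central Wishart matrix, singular when $N<d$. The filter controls $y$, so the lower bound needs estimates that hold uniformly in $y$.

Section~\ref{sec-tilt} gives a representation of quadratic forms in $(\XX'\XX+\mu I)^{-1}$. Section~\ref{sec-inv} derives from it the estimates used for divergence, and Section~\ref{sec-res} those used for stability.

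\subsection{A tilted Gaussian representation}\label{sec-tilt}

We start with a lemma proved in the appendix.

\begin{lem}\label{lem-tilt}
Let $v\sim\Na(b,T)$ with $0<T\leq I$. Let $\varphi(v)=(v'\Pi v+\theta)^{1/2}$, where $\Pi\geq0$ and $\theta\geq0$. Then
$$
\EE\left(\varphi(v)\Vert v\Vert^2\right)\geq(\tr T-1)\,\EE(\varphi(v)).
$$
If $b=0$, we also have $\EE\left(\varphi(v)\Vert v\Vert^2\right)\leq(\tr T+1)\,\EE(\varphi(v))$.
\end{lem}

Let $\mu\geq0$, and assume $d\geq N$ if $\mu=0$. Let $g\sim\Na(0,I_N)$ be independent of $\WW$, and set
\begin{equation}\label{def-u}
F:=(\XX'\XX+\mu I)^{-1},\qquad u:=F^{1/2}g.
\end{equation}

\begin{lem}\label{lem-cond}
For every deterministic $y$,
$$
\EE\left(\Vert g\Vert^2\,|\,u\right)\geq\Da(\Vert u\Vert^2Q)+\mu\Vert u\Vert^2-1.
$$
If $y=0$, we also have $\EE(\Vert g\Vert^2\,|\,u)\leq\Da(\Vert u\Vert^2Q)+\mu\Vert u\Vert^2+1$.
\end{lem}

\begin{proof}
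We have $\Vert g\Vert^2=\Vert\XX u\Vert^2+\mu\Vert u\Vert^2$. If $\mathsf P$ is the law of $\XX$, the joint law of $(\XX,u)$ is proportional to
$$
\det(\XX'\XX+\mu I)^{1/2}\,\exp\left(-\tfrac12\Vert\XX u\Vert^2-\tfrac\mu2\Vert u\Vert^2\right)\mathsf P(d\XX)\,du.
$$
Fix $u\neq0$, and let the columns of $O$ complete $u/\Vert u\Vert$ to an orthonormal basis of $\RR^N$. Under $\mathsf P$, the vector $v=\XX u\sim\Na(yu,\Vert u\Vert^2Q)$ is independent of $\XX_1=\XX O$. By the Schur complement formula,
$$
\det(\XX'\XX+\mu I)=\det(\XX_1'\XX_1+\mu I)\,\Vert u\Vert^{-2}\left(v'\Pi v+\mu\Vert u\Vert^2\right),
$$
where $\Pi=I-\XX_1(\XX_1'\XX_1+\mu I)^{-1}\XX_1'$ is nonzero and positive semi-definite. Hence the conditional law of $v$ given $(u,\XX_1)$ is proportional to $(v'\Pi v+\mu\Vert u\Vert^2)^{1/2}\,\Na(b,T)(dv)$, with
$$
T=\Vert u\Vert^2Q\,(I+\Vert u\Vert^2Q)^{-1},\qquad b=(I+\Vert u\Vert^2Q)^{-1}yu.
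$$
Since $\tr T=\Da(\Vert u\Vert^2Q)$, both claims follow from Lemma~\ref{lem-tilt}.
\end{proof}

\subsection{Inverse matrix moments}\label{sec-inv}

\begin{prop}\label{prop-inv}
If $\Da(Q)\geq N+3$, then $\EE\tr\left((\XX'\XX)^{-1}\right)\leq1$ for every deterministic $y$.
\end{prop}

\begin{proof}
The hypothesis forces $d>N+3$. Take $\mu=0$ and set $\tau=\EE\tr F=\EE\Vert u\Vert^2$. Each diagonal entry of $F$ is the inverse squared distance from one column of $\XX$ to the span of the others. So $\tau<\infty$ by (\ref{anderson}).

We have $\EE(\Vert g\Vert^2g'Fg\,|\,\XX)=(N+2)\tr F$, and the function $t\mapsto t\,\Da(tQ)$ is convex. Lemma~\ref{lem-cond} and Jensen's inequality give
$$
(N+2)\,\tau=\EE\left(\Vert g\Vert^2\Vert u\Vert^2\right)\geq\EE\left(\Vert u\Vert^2\,\Da(\Vert u\Vert^2Q)\right)-\tau\geq\tau\,\Da(\tau Q)-\tau.
$$
Thus $\Da(\tau Q)\leq N+3\leq\Da(Q)$, and so $\tau\leq1$.
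\end{proof}

The next estimate says that, whatever $y$ is, the perturbation $\WW$ brings $\spn y$ no closer to a given point than a change of metric from $C$ to $C+\gamma Q$ would.

\begin{prop}\label{prop-dist}
Let $C>0$ and $\gamma>0$ satisfy $\Da(\gamma Q\,|\,C)\geq N+5$. For all deterministic $x$ and $y$,
$$
\EE\left(\delta_C(x,\spn\XX)^{-2}\right)\leq\delta_{C+\gamma Q}(x,\spn y)^{-2}.
$$
\end{prop}

\begin{proof}
Multiplying $\XX$ by $\sqrt\gamma$ does not change its span. After a change of coordinates we may therefore assume $\gamma=1$ and $C=I$. We may also assume $x\notin\spn y$. By (\ref{dual}) there is a vector $\phi$ with
$$
y'\phi=0,\qquad x'\phi=1,\qquad\phi'(I+Q)\phi=\delta_{I+Q}(x,\spn y)^{-2}.
$$
Let $J$ be a $d\times(d-2)$ matrix with orthonormal columns, all orthogonal to $x$ and to $Q\phi$. Put $\XX_1=J'\XX$. Since $J'Q\phi=0$, the vector $\WW'\phi\sim\Na(0,(\phi'Q\phi)I_N)$ is independent of $\XX_1$. Cauchy's interlacing theorem gives $\Da(J'QJ)\geq\Da(Q)-2\geq N+3$, so Proposition~\ref{prop-inv} applies to $\XX_1$. The vector
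$$
\psi:=\phi-J\XX_1(\XX_1'\XX_1)^{-1}\WW'\phi
$$
satisfies $\XX'\psi=0$ and $x'\psi=1$. By (\ref{dual}) again,
$$
\EE\left(\delta(x,\spn\XX)^{-2}\right)\leq\EE\Vert\psi\Vert^2=\phi'\phi+(\phi'Q\phi)\;\EE\tr\left((\XX_1'\XX_1)^{-1}\right)\leq\phi'(I+Q)\phi.\qedhere
$$
\end{proof}

\subsection{Resolvent estimates}\label{sec-res}

\begin{prop}\label{prop-res}
Let $y$ be random and independent of $\WW$, with $\EE\Vert y\Vert_F^2\leq N\kappa$. If $\gamma>0$ and $\Da(\gamma Q)+\gamma(N+\kappa)\leq N-3$, then
$$
\EE\left((I+\XX\XX'/N)^{-1}\right)\leq(I+\gamma Q)^{-1}.
$$
\end{prop}

\begin{proof}
Set $\mu=N+\kappa$, and note that $N\geq4$. We first show that
\begin{equation}\label{central}
\EE\left((I+\WW\WW'/\mu)^{-1}\right)\leq(I+\gamma Q)^{-1}.
\end{equation}
Define $F$ and $u$ by (\ref{def-u}) with $\WW$ in place of $\XX$. Let $s=\Vert u\Vert^{-2}$ and $\bar s=\EE(s)$, which is finite because $s\leq(\Vert\WW\Vert^2+\mu)/\Vert g\Vert^2$. The variable $\Vert g\Vert^2s$ is independent of $\Vert g\Vert$, so $\EE(\Vert g\Vert^2s)=(N-2)\bar s$. The function $s\mapsto s\,\Da(Q/s)$ is concave. Lemma~\ref{lem-cond} and Jensen's inequality give
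$$
(N-2)\,\bar s\leq\bar s\,\Da(Q/\bar s)+\mu+\bar s.
$$
Thus $\Da(Q/\bar s)+\mu/\bar s\geq N-3\geq\Da(\gamma Q)+\mu\gamma$, whence $1/\bar s\geq\gamma$.

We now leave out one row, as in~\cite{dr}. Choose coordinates with $Q=\operatorname{diag}(q_j)$. The law of $\WW$ is invariant under sign changes of its rows $\WW_j$, so the left side of (\ref{central}) is diagonal. By the Sherman--Morrison formula its $j$-th entry is $\EE(1/(1+\WW_jF_j\WW_j'))$, where $F_j\geq F$ is defined like $F$ without row $j$. The pair $(\WW_j',F_j)$ has the same law as $(\sqrt{q_j}\,g,F_j)$, and $g'F_jg\geq1/s$. The entry is therefore at most
$$
\EE\left(\frac s{s+q_j}\right)\leq\frac{\bar s}{\bar s+q_j}\leq\frac1{1+\gamma q_j}.
$$
This proves (\ref{central}).

Next fix $x\in\RR^d$, and recall that
$$
x'(I+\XX\XX'/N)^{-1}x=\min_{w\in\RR^N}\left(\Vert x-\XX w\Vert^2+N\Vert w\Vert^2\right).
$$
We evaluate the right side at $w=(\WW'\WW+\mu I)^{-1}\WW'x$. For an orthogonal matrix $O$, replacing $\WW$ by $\WW O$ preserves the law of $\WW$, leaves $\WW w$ unchanged and turns $w$ into $O'w$. Hence $\EE((x-\WW w)w')=0$ and $\EE(ww')=N^{-1}\EE(\Vert w\Vert^2)I$. Since $y$ is independent of $\WW$, we get
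$$
\EE\left(\Vert x-\XX w\Vert^2+N\Vert w\Vert^2\right)\leq\EE\left(\Vert x-\WW w\Vert^2+\mu\Vert w\Vert^2\right)=\EE\left(x'(I+\WW\WW'/\mu)^{-1}x\right).
$$
We conclude with (\ref{central}).
\end{proof}

\section{Divergence estimates}\label{sec-div}

This section proves the lower bounds. An update cannot bring the affine hull closer to a given point, and Proposition~\ref{prop-dist} limits what a forecast can do. We first combine these facts over a finite horizon, and then let the horizon grow.

\subsection{A finite horizon inequality}

\begin{prop}\label{prop-horizon}
Consider an ensemble filter with deterministic invertible transition matrices $A_k$. Let $n\geq1$, and let $C_0,\dots,C_n>0$ and $\gamma_1,\dots,\gamma_n>0$ satisfy
$$
C_k+\gamma_kQ\leq A_{k-1}C_{k-1}A_{k-1}',\qquad\Da(\gamma_kQ\,|\,C_k)\geq N+5\qquad(1\leq k\leq n).
$$
Then $\EE\left(\delta_{C_n}(X_n,\Ha_n)^{-2}\right)\leq\sigma_{N+3}(C_0)/\sigma_1(P_0)$.
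\end{prop}

\begin{proof}
We remove the additive noises by following an auxiliary trajectory that ends at $X_n$. With $\Phi_k=A_{k-1}\cdots A_0$, set
$$
\chi_0=X_0+\sum_{1\leq k\leq n}\Phi_k^{-1}(W_k-\overline\Wa_k),\qquad\chi_k=A_{k-1}\chi_{k-1}+\overline\Wa_k.
$$
Then $\chi_n=X_n$. Let $\mathcal F_k$ be generated by the signal path, $\xi_0$, all the means $\overline\Wa_j$, and $(\WW_j,\widehat\xi_j)_{j\leq k}$. Every $\chi_j$ is $\mathcal F_0$-measurable. By (E3), $\WW_k$ is independent of $\mathcal F_{k-1}$.

Let $D_k=\delta_{C_k}(\chi_k,\Ha_k)$. By (\ref{helmert}), $D_k=\delta_{C_k}(x,\spn(y+\WW_k))$, where
$$
x=A_{k-1}(\chi_{k-1}-\widehat m_{k-1})\quad\text{and}\quad y=A_{k-1}\widehat\zeta_{k-1}
$$
are $\mathcal F_{k-1}$-measurable. Proposition~\ref{prop-dist} gives
\begin{align*}
\EE\left(D_k^{-2}\,|\,\mathcal F_{k-1}\right)
&\leq\delta_{C_k+\gamma_kQ}(x,\spn y)^{-2}
\leq\delta_{A_{k-1}C_{k-1}A_{k-1}'}(x,\spn y)^{-2}\\
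&=\delta_{C_{k-1}}\left(\chi_{k-1},\,\widehat m_{k-1}+\spn\widehat\zeta_{k-1}\right)^{-2}\leq D_{k-1}^{-2}.
\end{align*}
The last step holds because $\widehat m_{k-1}+\spn\widehat\zeta_{k-1}\subset\Ha_{k-1}$ by (E2). Hence $\EE(D_n^{-2})\leq\EE(D_0^{-2})$.

The span of $N+3$ eigenvectors of $C_0$ with the smallest eigenvalues meets $(\spn\zeta_0)^\perp$ in a space of dimension at least $3$. Let the columns of $J$ be three orthonormal vectors of this space. By (\ref{dual}),
$$
D_0^2\geq\Vert J'(\chi_0-m_0)\Vert^2/\sigma_{N+3}(C_0).
$$
The vector $X_0$ is independent of $(\xi_0,\chi_0-X_0)$. Conditioning on this pair and using (\ref{anderson}) ends the proof.
\end{proof}

The same proof covers centered perturbations $\alpha_k(\Wa^i_k-\overline\Wa_k)$ with any amplitude $\alpha_k>0$ chosen by the filter at time $k-1$. One deletes $\overline\Wa_k$ from the definition of $\chi$, and notes that $\spn(y+\alpha_k\WW_k)=\spn(y/\alpha_k+\WW_k)$.

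\subsection{Exponential divergence}

\begin{proof}[Proof of Theorem~\ref{th-div}]
The projected process $(\pi_r\xi_n,\pi_r\widehat\xi_n)$ is an ensemble filter for the signal $\pi_rX_n$, with parameters $(A_r,Q_r)$. By (\ref{stein}), Proposition~\ref{prop-horizon} applies with $\gamma_k=r^{-2(n-k)}$ and with the matrices $\gamma_kC_r$, $0\leq k\leq n$. Since
$$
\delta(X_n,\Ha_n)^2\geq\sigma_1(C_r)\,\delta_{C_r}(\pi_rX_n,\pi_r\Ha_n)^2,
$$
we obtain the first claim with $c=\Vert C_r\Vert/(\sigma_1(C_r)\sigma_1(P_0))$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $\delta(X_n,\Ha_n)\geq r^n/n$ for all large $n$. The second claim follows because $\widehat m_n\in\Ha_n$. Finally, if $N+5<N_\star$, right-continuity provides $r>1$ with $N+5\leq N_\star(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-erg}(i)]
Take $Q=I$ and $\nu=N+5$, and condition on $(A_k)$. Proposition~\ref{prop-horizon}, applied to the flow (\ref{flow}), bounds the conditional mean of $\delta(X_n,\Ha_n)^{-2}$ by $c\,\sigma_{N+3}(C_{0,n})$. We have
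$$
N+5=\sum_j\frac{\gamma_{1,n}}{\sigma_j(C_{1,n})+\gamma_{1,n}}\leq N+2+\frac{d\,\gamma_{1,n}}{\sigma_{N+3}(C_{1,n})},
$$
so $\sigma_{N+3}(C_{1,n})\leq d\,\gamma_{1,n}/3$. By (\ref{flow}) and (\ref{beta}), it follows that $\sigma_{N+3}(C_{0,n})\leq c\,\gamma_{1,n}\leq c/\beta_{0,n}$. We conclude with (\ref{def-Lambda}) and the Borel--Cantelli lemma, as before.
\end{proof}

\section{Stability estimates}\label{sec-stab}

This section proves the upper bounds. They all follow from a one-step inequality, which we state for Lipschitz dynamics.

\subsection{A one-step contraction inequality}

\begin{prop}\label{prop-step}
Consider the EnKF (\ref{enkf}) with deterministic weights, and let $A$ be replaced at time $n$ by a map $f$ in (\ref{model}) and (E1). Assume that for some $a,\rho,\gamma>0$ and all $x_1,x_2$,
\begin{gather*}
\Vert f(x_1)-f(x_2)\Vert_{S_{n+1}}\leq a\,\Vert x_1-x_2\Vert_{S_n},\\
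\Vert f(x_1)-f(x_2)\Vert_{(S_{n+1}^{-1}+\gamma Q)^{-1}}\leq\rho\,\Vert x_1-x_2\Vert_{S_n},\\
\Da(\gamma Q\,|\,S_{n+1}^{-1})+\gamma N(1+a^2)\leq N-3.
\end{gather*}
Then $e_n:=\EE(\Vert\widehat m_n-X_n\Vert^2_{S_n})^{1/2}$ satisfies $e_{n+1}\leq\rho\,e_n+\varsigma$, where $\varsigma$ is as in Theorem~\ref{th-stab} with $S=S_{n+1}$.
\end{prop}

\begin{proof}
After a change of coordinates at each time, we may assume $S_n=S_{n+1}=I$. With $K_k=p_k(I+p_k)^{-1}$, the update at times $k=n,n+1$ reads
\begin{align}
\widehat m_k-X_k&=(I+p_k)^{-1}(m_k-X_k)+K_k(\eta_k-\overline\Va_k),\label{upd-mean}\\
\widehat\zeta_k&=(I+p_k)^{-1}\zeta_k-K_k\VV_k.\nonumber
\end{align}
Let $\mathcal G$ be generated by the signal, the data, $\xi_0$, $(\Wa_k)_{k\leq n}$, $(\Va_k)_{k<n}$ and $\overline\Va_n$. Then $\zeta_n$ and $x:=f(\widehat m_n)-f(X_n)$ are $\mathcal G$-measurable, while $\mathcal G$, $\VV_n$ and $\WW_{n+1}$ are independent. Since $0\leq K_n\leq I$ and $K_n$ has rank at most $N$,
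$$
\EE\left(\Vert\widehat\zeta_n\Vert_F^2\,|\,\mathcal G\right)=N\tr\left((I+p_n)^{-2}(p_n+p_n^2)\right)=N\tr K_n\leq N^2.
$$
Let $\bar f$ and $y$ be the mean and the anomaly matrix of the points $f(\widehat\xi^{\,i}_n)$. We have
$$
\Vert y\Vert_F^2+(N+1)\Vert\bar f-f(\widehat m_n)\Vert^2=\sum_i\Vert f(\widehat\xi^{\,i}_n)-f(\widehat m_n)\Vert^2\leq a^2\Vert\widehat\zeta_n\Vert_F^2.
$$
Since $\zeta_{n+1}=y+\WW_{n+1}$, Proposition~\ref{prop-res} applies conditionally on $\mathcal G$, with $\kappa=Na^2$. Using $(I+p)^{-2}\leq(I+p)^{-1}$, we obtain
$$
\EE\Vert(I+p_{n+1})^{-1}x\Vert^2\leq\EE\left(x'(I+\gamma Q)^{-1}x\right)\leq\rho^2e_n^2.
$$
Now insert
$$
m_{n+1}-X_{n+1}=x+\left(\bar f-f(\widehat m_n)\right)+\left(\overline\Wa_{n+1}-W_{n+1}\right)
$$
into (\ref{upd-mean}). The last two terms have second moments at most $a^2N$ and $\tr(R+Q/(N+1))$. Moreover $\Vert K_{n+1}\eta_{n+1}\Vert\leq\Vert\eta_{n+1}\Vert$ and $\EE\Vert K_{n+1}\overline\Va_{n+1}\Vert^2\leq N/(N+1)$. Minkowski's inequality ends the proof.
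\end{proof}

\subsection{Time-uniform state estimates}

\begin{proof}[Proof of Theorem~\ref{th-stab}]
The first inequality in (\ref{criterion}) is equivalent to
$$\Vert(S^{-1}+\gamma Q)^{-1/2}AS^{-1/2}\Vert\leq\rho.$$
So Proposition~\ref{prop-step} applies at every step, and we iterate it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sharp}]
Take $C$ and $\rho$ from Lemma~\ref{lem-metric} with $\nu=N-3$. Set $S^{-1}=\epsilon C$ and $\gamma=\epsilon$. The first inequality in (\ref{criterion}) holds. Neither $a$ nor $\Da(\gamma Q\,|\,S^{-1})=\Da(Q\,|\,C)<N-3$ depends on $\epsilon$, so the second holds for small $\epsilon$. This gives (i) and (ii). For (iii), choose $L$ such that $A-LB$ has spectral radius less than one. Set $Z_0=0$ and $Z_{n+1}=AZ_n+L(Y_n-BZ_n)$. Then $Z_n-X_n$ is bounded in $L^2$, and Theorem~\ref{th-stab} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-erg}(ii)]
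Take $Q=I$, and take $Z_n$ as in (\ref{standard}). By (\ref{def-Lambda}) there is an integer $T$ with $\EE\log\beta_{0,T}<0$. Write $b_j=\beta_{jT,(j+1)T}$. Set $C_0=I$ and $C_n=C_{n,(j+1)T}$ for $jT<n\leq(j+1)T$. By (\ref{flow}),
$$
A_nC_nA_n'\leq\rho_n^2\,\Theta(C_{n+1}),
$$
where $\rho_n^2=b_j$ if $n=jT$, and $\rho_n=1$ otherwise.

We use the weights $S_n=(\epsilon C_n)^{-1}$ and apply Proposition~\ref{prop-step} conditionally on $(A_k)$, with $\gamma=\epsilon\,\gamma(C_{n+1})$. Then $S_{n+1}^{-1}+\gamma I=\epsilon\,\Theta(C_{n+1})$ and $\Da(\gamma I\,|\,S_{n+1}^{-1})=\nu<N-3$. The quantities $\Vert C_n\Vert$, $\Vert C_n^{-1}\Vert$, $\gamma(C_n)$, $\rho_n$ and $\Vert C_{n+1}^{-1/2}A_nC_n^{1/2}\Vert$ are bounded by a deterministic constant. So the hypotheses hold at every step for one small deterministic $\epsilon$, and the conditional errors satisfy $e_{n+1}\leq\rho_ne_n+c$. In particular $e_{(j+1)T}\leq b_j^{1/2}e_{jT}+c$.

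Extend the stationary sequence $(b_j)$ to negative indices. Iterating the last inequality shows that $e_{jT}$ is stochastically dominated by
$$
c\,\Big(1+\sum_{k\geq1}(b_{-1}\cdots b_{-k})^{1/2}\Big).
$$
Mixing makes $(b_j)$ ergodic, and $\EE\log b_0<0$, so this series converges almost surely. Hence $(e_n)$ is tight. Markov's inequality gives the tightness of $(\widehat m_n-X_n)$.
\end{proof}

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem-metric}}

Consider $r<1$ such that $A$ has no eigenvalue with modulus in $[r,1)$. For these $r$, the space $E_r$ does not depend on $r$. Put $M_r=\pi_r'C_r^{-1}\pi_r$, with $M_r=0$ if $E_r=\{0\}$, and define $M_1$ in the same way. Then $N_\star(r)=\Da(Q^{1/2}M_rQ^{1/2})$ and
$$
x'M_rx=\max_{\phi\in E_r}\Big(2\phi'x-\sum_{k\geq1}r^{2k}\,\Vert(A')^{-k}\phi\Vert_Q^2\Big).
$$
Here $A'$ is inverted on $E_r$, and the maximum is attained at $M_rx$. As $r\uparrow1$, $M_r$ decreases to some $M\geq0$. With $\phi=Mx$, Fatou's lemma gives
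$$
0\leq x'Mx\leq2\phi'x-\sum_{k\geq1}\Vert(A')^{-k}\phi\Vert_Q^2.
$$
So $(A')^{-k}\phi\to0$, which forces $\phi\in E_1$. Hence $x'Mx\leq x'M_1x$ for all $x$, and $\lim_{r\uparrow1}N_\star(r)\leq N_\star$.

Fix such an $r$ with $N_\star(r)<\nu$, and fix $\rho\in(r,1)$. Choose coordinates whose first block is $\pi_rx$ and in which $A=A_r\oplus A_-$. The spectral radius of $A_-$ is less than $r$, so there is $C_->0$ with $A_-C_-A_-'<\rho^2C_-$. Let $C=C_r\oplus tC_-$, and consider $\rho^2(C+Q)-ACA'$. By (\ref{stein}) its first diagonal block is $(\rho^2-r^2)(C_r+Q_r)>0$. Its off-diagonal blocks do not depend on $t$, and its second diagonal block is at least $t(\rho^2C_--A_-C_-A_-')$. It is therefore positive definite for large $t$. As $t\to\infty$ we have $C^{-1}\to C_r^{-1}\oplus0$, so $\Da(Q\,|\,C)\to N_\star(r)<\nu$. \qed

\subsection*{Proof of Proposition~\ref{prop-entropy}}

Write $\Lambda=\Lambda(\nu)$ and $\Phi_k=A_{k-1}\cdots A_0$. Iterating (\ref{flow}) gives
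\begin{equation}\label{sum}
C_{0,n}=(\Phi_n'\Phi_n)^{-1}+\sum_{1\leq k\leq n}\gamma_{k,n}\,(\Phi_k'\Phi_k)^{-1}.
\end{equation}
We first show that, almost surely,
\begin{equation}\label{det}
\lim_{n\to\infty}\frac1{2n}\log\det C_{0,n}=-\sum_i\min(\lambda_i,\Lambda).
\end{equation}
We use the multiplicative ergodic theorem~\cite{arnold} in the following form. The singular values of $\Phi_k$ are $e^{k\lambda_i+o(k)}$, and there is a random orthonormal basis $(v_i)$ with $\Vert(\Phi_k')^{-1}v_i\Vert=e^{-k\lambda_i+o(k)}$.

The matrix $C_{0,n}$ dominates both $I/\beta_{0,n}$ and $(\Phi_n'\Phi_n)^{-1}$. Hence
$$\sigma_i(C_{0,n})\geq e^{-2n\min(\lambda_i,\Lambda)+o(n)},$$
which is the lower bound in (\ref{det}). By (\ref{beta}) and submultiplicativity,
$$
\gamma_{k,n}\leq c/\beta_{k-1,n}\leq c\,\beta_{0,k-1}/\beta_{0,n}\leq e^{2\Lambda(k-n)+o(n)},
$$
uniformly in $1\leq k\leq n$. So (\ref{sum}) gives
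$$
v_i'C_{0,n}v_i\leq e^{o(n)}\max_{0\leq k\leq n}e^{2\Lambda(k-n)-2\lambda_ik}=e^{-2n\min(\lambda_i,\Lambda)+o(n)}.
$$
Hadamard's inequality gives the upper bound in (\ref{det}).

Let $s_{k,i}=\log(1+\gamma_{k,n}/\sigma_i(C_{k,n}))$ and $L_k=\sum_is_{k,i}$. Taking determinants in (\ref{flow}) and using (\ref{det}), we find
$$
\frac1n\sum_{1\leq k\leq n}L_k=\frac1n\log\det C_{0,n}+\frac2n\log|\det\Phi_n|\;\longrightarrow\;2\sum_i(\lambda_i-\Lambda)_+.
$$
By the definition of $\gamma_{k,n}$ we have $\sum_i(1-e^{-s_{k,i}})=\nu$. So (\ref{elem}) gives $\nu\leq L_k\leq\nu(1+s_{k,1})$. Finally, (\ref{beta}) reads
$$
s_{k,1}\leq\log\beta_{k,n}-\log\beta_{k-1,n}+2\log\Vert A_{k-1}\Vert.
$$
Summing over $k$ gives $\limsup_nn^{-1}\sum_ks_{k,1}\leq2\ell-2\Lambda$, and both inequalities follow. \qed

\subsection*{Proof of Lemma~\ref{lem-tilt}}

Choose coordinates with $T=\operatorname{diag}(t_j)$, and write $v=b+T^{1/2}z$ with $z\sim\Na(0,I)$. Then $\varphi(v)=H(z):=\Vert\alpha+Lz\Vert$ for some vector $\alpha$ and some matrix $L$. The function $H$ is convex and Lipschitz. Gaussian integration by parts gives
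$$
k_j:=\EE\left((z_j^2-1)H\right)=\EE\left(z_j\,\partial_jH\right)\geq0,
$$
because $\partial_jH$ is nondecreasing in $z_j$. Expanding $\Vert v\Vert^2$, we get
\begin{equation}\label{expand}
\EE\left(H\Vert v\Vert^2\right)=\left(\tr T+\Vert b\Vert^2\right)\EE(H)+2\,b'T^{1/2}\,\EE(zH)+\sum_jt_jk_j.
\end{equation}

We claim that $\Vert\EE(zH)\Vert\leq\EE(H)$. For a unit vector $\omega$, write $z=s\omega+z^\perp$ with $s=\omega'z$, and put $\alpha_1=\alpha+Lz^\perp$. By the symmetry of $s$, the triangle inequality and Jensen's inequality,
\begin{align*}
\EE(sH\,|\,z^\perp)&=\tfrac12\,\EE\left(s\left(\Vert\alpha_1+sL\omega\Vert-\Vert\alpha_1-sL\omega\Vert\right)\,\middle|\,z^\perp\right)\\
&\leq\EE(|s|)\,\Vert\alpha_1\Vert\leq\EE(H\,|\,z^\perp).
\end{align*}
This proves the claim. Since $T\leq I$ and $\Vert b\Vert^2-2\Vert b\Vert\geq-1$, the lower bound follows from (\ref{expand}).

If $b=0$, then $H(z)=(z'T^{1/2}\Pi T^{1/2}z+\theta)^{1/2}$ satisfies $z'\nabla H\leq H$. Hence $\sum_jt_jk_j\leq\sum_jk_j=\EE(z'\nabla H)\leq\EE(H)$, and (\ref{expand}) gives the upper bound. \qed

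\subsection*{Proof of Corollary~\ref{cor-chaos}}

Suppose that the family is tight. For each $n$, the vector $\epsilon^{-1}(X^\epsilon_n-x_n)$ converges almost surely as $\epsilon\to0$ to the linear signal $X_n$ with transition matrices $A_k=Df(x_k)$. So for each $n$ the rescaled members $\epsilon^{-1}(\widehat\xi^{\,\epsilon,i}_n-x_n)$ are tight as $\epsilon\to0$.

Along a subsequence, these members converge in law for all $n$ at once, jointly with $(x_0,X_0,\xi_0,W,\Wa)$. Call the limits $\widehat\xi^{\,i}_n$. Since $f$ is $C^1$, the rescaled forecast members converge jointly with them to $\xi^i_{n+1}=A_n\widehat\xi^{\,i}_n+\Wa^i_{n+1}$. This is (E1). The independence relations in (E3), with $x_0$ adjoined to the signal, are preserved by weak limits. The condition $\operatorname{rank}[\zeta_n,\widehat\xi^{\,i}_n-m_n]\leq N$ is closed, so it also holds in the limit. The limiting matrix $\zeta_n$ has rank $N$ almost surely, by assumption for $n=0$, and because $Q>0$ and $N<d$ for $n\geq1$. Thus (E2) holds.

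The limit is therefore an ensemble filter for the linear signal. By the portmanteau theorem its errors $(\widehat m_n-X_n)_{n\geq0}$ are tight. This contradicts parts (i) and (iii) of Theorem~\ref{th-erg}. \qed

\end{document}
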